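\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=2pc}
\setlist[itemize]{leftmargin=2pc}

\newcommand{\pre}[2]{{}^{#1}{#2}}
\newcommand{\seq}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\markdef}[1]{\textbf{#1}}
\newcommand{\Sig}[1]{\boldsymbol{\Sigma}^0_{#1}}
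\newcommand{\Pii}[1]{\boldsymbol{\Pi}^0_{#1}}
\newcommand{\Del}[1]{\boldsymbol{\Delta}^0_{#1}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\SCH}{\mathsf{SCH}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\code}{code}

\begin{document}
\title{The length of the Borel hierarchy at singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For regular $\kappa$, the length of the $\kappa^+$-Borel hierarchy on a given space of size greater than $\kappa$ can be prescribed by forcing. We prove such a theorem for singular $\kappa$. Let $\kappa$ be supercompact, let $\mu<\kappa$ be regular, and let $1<\alpha\leq\kappa^+$ be any ordinal other than the successor of a limit ordinal of cofinality less than $\kappa$. We make $\kappa$ a strong limit of cofinality $\mu$ in such a way that the hierarchy has length exactly $\alpha$ on every ground model subspace of $\pre{\kappa}{2}$ of size greater than $\kappa$. For uncountable $\mu$ we obtain closed examples. In that case large cardinals are necessary: under the singular cardinals hypothesis, the hierarchy does not collapse on any space of size greater than $\kappa$. This answers the singular versions of three problems of Agostini, Chapman, Motto Ros and Pitton, and shows that two of them are independent.
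\end{abstract}

\subjclass[2020]{Primary: 03E15; Secondary: 03E35, 03E55, 54H05}
\keywords{Generalized descriptive set theory, generalized Borel sets, singular cardinals, Magidor forcing}

\maketitle
\tableofcontents

\section{Introduction}

Let $\kappa$ be an uncountable cardinal with $2^{<\kappa}=\kappa$. The $\kappa^+$-Borel subsets of a space $X$ of weight at most $\kappa$ form a hierarchy, whose length $\ord_{\kappa^+}(X)\leq\kappa^+$ is called the order of $X$. Agostini, Chapman, Motto Ros and Pitton \cite{ACMP} developed the theory of this hierarchy for regular and singular $\kappa$ alike. A space of size at most $\kappa$ has order at most $2$, and a space containing a $\kappa^+$-Borel copy of $\pre{\kappa}{2}$ has order $\kappa^+$ \cite[Theorem~4.9]{ACMP}.

When $\kappa$ is regular, the order of the remaining spaces is very much a matter of forcing. Adapting the $\alpha$-forcing which Miller \cite{Mil79} introduced for $\kappa=\omega$, it is shown in \cite[Theorem~7.18]{ACMP} that any $X\subseteq\pre{\kappa}{\kappa}$ with $|X|>\kappa$ can be given any finite order $n\geq2$. If $X$ is closed and has no $\kappa$-perfect subset, then it stays closed \cite[Corollary~7.19]{ACMP}. Chapman \cite{Cha26} extended the theorem to all successor ordinals and to $\kappa^+$, with partial results for limit ordinals, and produced closed sets of every order.

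All of this uses ${<}\kappa$-closed forcing at a regular $\kappa$. The case of a singular cardinal of uncountable cofinality is left open in \cite{ACMP}, where it is also pointed out that no example of intermediate length is known there. For such cardinals, Problems 1--3 of that paper combine into the following one.

\begin{problem}\label{q:main}
Let $\kappa$ be a singular strong limit cardinal of uncountable cofinality. Can a closed set $X\subseteq\pre{\cof(\kappa)}{\kappa}$ of size greater than $\kappa$, containing no copy of $\pre{\kappa}{2}$, have order $2$? Order strictly between $2$ and $\kappa^+$? Order $\kappa^+$?
\end{problem}

Our main result carries the forcing theorem over to singular cardinals of every cofinality. Call an ordinal \markdef{exceptional} if it has the form $\delta+1$, where $\delta$ is a limit ordinal whose cofinality in the ground model is less than $\kappa$. Thus finite ordinals, limit ordinals, and ordinals of the form $\beta+2$ are never exceptional.

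\begin{theorem*}[Theorem~\ref{th:main}]
Let $\kappa$ be supercompact, let $\mu<\kappa$ be an infinite regular cardinal, and let $1<\alpha\leq\kappa^+$ be non-exceptional. There is a forcing extension preserving $\kappa$ and $\kappa^+$ in which $\kappa$ is a strong limit of cofinality $\mu$, and $\ord_{\kappa^+}(Y)=\alpha$ for every ground model set $Y\subseteq\pre{\kappa}{2}$ with $|Y|>\kappa$.
\end{theorem*}

If $\mu>\omega$, the extension contains a closed set of size $\kappa^+<2^\kappa$ and order $\alpha$ (Corollary~\ref{cor:closed}). So all three parts of Problem~\ref{q:main} consistently have a positive answer. For $\mu=\omega$ closed examples are excluded by the Perfect Set Property \cite{DMR}.

Unlike in the regular case, some large cardinal hypothesis is unavoidable.

\begin{theorem*}[Theorem~\ref{th:sch}]
Let $\kappa$ be a singular strong limit cardinal of uncountable cofinality, and suppose that $2^\nu=\nu^+$ for stationarily many $\nu<\kappa$. Then every regular Hausdorff space of weight at most $\kappa$ and size greater than $\kappa$ has order $\kappa^+$.
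\end{theorem*}

The hypothesis follows from the singular cardinals hypothesis $\SCH$. For these cardinals, then, the embedding in \cite[Theorem~4.9]{ACMP} can be replaced by the bare assumption $|X|>\kappa$, and the first two parts of Problem~\ref{q:main} have a negative answer.

We now describe the proofs and their sources. Section~\ref{sec:sch} proves the second theorem. It combines the pressing down argument behind Silver's theorem \cite{Sil75}, which S.~Friedman \cite{Fri81} applied to $\aleph_{\omega_1}$-degrees, with a diagonalization due to Rec\l aw (see \cite[Theorem~3.5]{Mil95}).

For the main theorem, it is of no use to apply $\alpha$-forcing and then singularize $\kappa$: after Magidor forcing \cite{Mag78}, every old $\kappa^+$-Borel set is $\Del2$ relative to the old points. We build a new hierarchy out of this very effect. In Section~\ref{sec:magidor} we take the $j$-th measure of the Magidor sequence from an inner model $W_j$, and let its ultrapower capture all subsets of $\kappa^+$ in $W_j$. (Capturing goes back to Solovay; see also \cite{Cum93,HH23}.) One level of the hierarchy in the extension then amounts to consulting each $W_j$ once. The analysis of the forcing relation given there plays the role of the Kunen--Miller lemma \cite[Lemma~2]{KM83}.

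In Section~\ref{sec:pointers} we force chains of pointers. Each pointer is divided into $\mu$ parts, and no $W_j$ sees all of them, so following one pointer costs one level. The idea is borrowed from pointer chasing in communication complexity \cite{NW93}. Section~\ref{sec:model} computes the order. Its overall plan is Miller's: add generic sets, code all other sets, and show that the generic ones remain complicated.

We do not settle the exceptional values of $\alpha$, the exact consistency strength, or whether large cardinals are needed when $\mu=\omega$.

\section{Setup and preliminaries}\label{sec:setup}

We work in $\mathsf{ZFC}$, follow \cite{ACMP,Jec03} for notation, and assume that
\begin{center}
\emph{$\kappa$ is uncountable, $2^{<\kappa}=\kappa$, and all spaces are\\ regular Hausdorff of weight at most $\kappa$.}
\end{center}
A singular $\kappa$ is therefore a strong limit. The spaces $\pre{\kappa}{2}$ and $\pre{\cof(\kappa)}{\kappa}$ carry the bounded topology, with basic open sets $[s]=\{x\mid s\subseteq x\}$.

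We drop the prefix $\kappa^+$ from the names of the pointclasses. Thus $\Sig1(X)$ consists of the open sets, $\Pii\beta(X)$ of the complements of $\Sig\beta(X)$ sets, and $\Sig\beta(X)$, for $\beta>1$, of the unions of at most $\kappa$ sets from $\bigcup_{1\leq\gamma<\beta}\Pii\gamma(X)$. Also $\Del\beta=\Sig\beta\cap\Pii\beta$. The \markdef{order} $\ord_{\kappa^+}(X)$ is the least $\beta$ such that every $\kappa^+$-Borel subset of $X$ is in $\Sig\beta(X)$.

We use the following facts from \cite[Sections~3 and~4]{ACMP}. The hierarchy is increasing. The classes $\Sig\beta$ and $\Pii\beta$ of a subspace consist of the restrictions of the corresponding sets of the whole space. The class $\Sig\beta$ is closed under unions of size $\kappa$. For $1\leq\beta<\kappa^+$ there is a set in $\Sig\beta(\pre{\kappa}{2}\times X)$ whose sections are exactly the members of $\Sig\beta(X)$. Finally, a space of order $1$ is discrete, and so has size at most $\kappa$.

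A forcing is \markdef{${\leq}\kappa$-closed} if decreasing sequences of length less than $\kappa^+$ have lower bounds. We need Easton's lemma in the form given by its usual proof \cite[Lemma~15.19]{Jec03}.

\begin{fact}\label{fact:easton}
Let $\bC$ be $\kappa^+$-c.c., let $\bQ$ be ${\leq}\kappa$-closed, and let $\dot\sigma$ be a $\bC\times\bQ$-name for a $\kappa$-sequence of ground model objects. The set of $q\in\bQ$ such that $(1,q)\Vdash\dot\sigma=\sigma$ for some $\bC$-name $\sigma$ is dense open.
\end{fact}

A supercompact $\kappa$ is \markdef{indestructible} if it stays supercompact after every ${<}\kappa$-directed closed forcing. By Laver \cite{Lav78}, any supercompact $\kappa$ can be made indestructible by a $\kappa$-c.c.\ forcing of size $\kappa$, which can be taken ${\leq}\mu$-closed for any given $\mu<\kappa$.

\begin{fact}[Solovay, see {\cite[Section~3]{SRK78}}]\label{fact:solovay}
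If $\kappa$ is supercompact, then every subset of $\pow(\kappa)$ belongs to the ultrapower by some normal measure on $\kappa$.
\end{fact}

The same follows for every set whose transitive closure has size at most $2^\kappa$, because such a set is coded by a well-founded relation on a subset of $\pow(\kappa)$.

\section{Non-collapse under the singular cardinals hypothesis}\label{sec:sch}

\begin{theorem}\label{th:sch}
Suppose that $\omega<\cof(\kappa)<\kappa$, and that $\{\nu<\kappa\mid 2^\nu=\nu^+\}$ is stationary in $\kappa$. For every space $X$, the following are equivalent:
\begin{enumerate}
\item $|X|>\kappa$;
\item there is a $\kappa^+$-Borel surjection of $X$ onto $\pre{\kappa}{2}$;
\item $\ord_{\kappa^+}(X)=\kappa^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). Let $\mu=\cof(\kappa)$, and fix a continuous increasing sequence of cardinals $\seq{\kappa_i}{i<\mu}$ cofinal in $\kappa$. The set $S$ of limit $i<\mu$ with $2^{\kappa_i}=\kappa_i^+$ is stationary. For $i\in S$, well-order $\pre{\kappa_i}{2}$ by $\leq_i$ in type $\kappa_i^+$. For $s\in\pre{\kappa_i}{2}$, fix a surjection $h_s\colon\kappa_i\to\{t\mid t\leq_i s\}$.

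Consider the functions $u$ whose domain is an unbounded subset of $S$, whose range is bounded in $\kappa$, and which satisfy $u(i)<\kappa_i$. There are $\kappa$ of them, as $\kappa$ is a strong limit. For $x\in\pre{\kappa}{2}$ let
\[
F_u(x)=\bigcup\nolimits_{i\in\dom(u)}h_{x\res\kappa_i}(u(i))
\]
if these sequences form a chain, and let $F_u(x)$ be the zero sequence otherwise. The first case defines a closed set on which $F_u$ is continuous, so $F_u$ is $\kappa^+$-Borel. If $y\res\kappa_i\leq_i x\res\kappa_i$ for stationarily many $i\in S$, then Fodor's lemma gives a $u$ with $y=F_u(x)$. Hence of any two points, one is the image of the other under some $F_u$.

Enumerate a basis of $X$ as $\seq{O_\nu}{\nu<\kappa}$, and let $\iota(x)$ be the characteristic function of $\{\nu\mid x\in O_\nu\}$. Then $\iota\colon X\to\pre{\kappa}{2}$ is a $\kappa^+$-Borel injection. Given $y\in\pre{\kappa}{2}$, use $|X|>\kappa$ to find $x\in X$ such that $\iota(x)$ is not of the form $F_u(y)$. Then $y=F_u(\iota(x))$ for some $u$. So the ranges of the maps $F_u\circ\iota$, which we list as $\seq{g_\nu}{\nu<\kappa}$, cover $\pre{\kappa}{2}$.

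By a pairing function, view each $y\in\pre{\kappa}{2}$ as a sequence $\seq{(y)_\nu}{\nu<\kappa}$ of points of $\pre{\kappa}{2}$. One of the $\kappa^+$-Borel maps $x\mapsto(g_\nu(x))_\nu$ is surjective. For if the $\nu$-th map omitted a point $y_\nu$ for each $\nu$, then the $y$ with $(y)_\nu=y_\nu$ for all $\nu$ would be in the range of no $g_\nu$.

(2) $\Rightarrow$ (3). Let $f$ be the surjection, and suppose that $\ord_{\kappa^+}(X)=\beta<\kappa^+$. Let $\mathcal U\subseteq\pre{\kappa}{2}\times X$ be universal for $\Sig\beta(X)$. The product has a basis of $\kappa$ open rectangles, so $x\mapsto(f(x),x)$ is $\kappa^+$-Borel. Thus $D=\{x\mid(f(x),x)\notin\mathcal U\}$ is $\kappa^+$-Borel, and $D=\mathcal U_{f(x)}$ for some $x\in X$. For this $x$ we get $x\in D\Leftrightarrow x\notin D$.

(3) $\Rightarrow$ (1). Spaces of size at most $\kappa$ have order at most $2$.
\end{proof}

The strong limit cardinals of cofinality $\omega$ are stationary in $\kappa$. So the hypothesis holds under $\SCH$, and by \cite{Sol74} it holds whenever there is a strongly compact cardinal below $\kappa$. By \cite{Git91}, a space of size greater than $\kappa$ with a collapsing hierarchy therefore has at least the consistency strength of a measurable $\nu$ of Mitchell order $\nu^{++}$.

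\section{\texorpdfstring{$\kappa^+$}{kappa+}-Borel sets in Magidor extensions}\label{sec:magidor}

In this section we fix a model $W$, an infinite regular $\mu<\kappa$, an increasing chain $\seq{W_j}{j<\mu}$ of inner models of $W$, and a sequence $\seq{U_j}{j<\mu}\in W$. We assume that for all $j<\mu$:
\begin{enumerate}[label={\upshape(C\arabic*)},leftmargin=3pc]
\item $W_j$ and $W$ have the same subsets of $\kappa$;
\item $U_j\in W_j$ is a normal measure on $\kappa$;
\item $H(\kappa^{++})^{W_j}$ and $\seq{U_i}{i<j}$ belong to $\Ult(W_j,U_j)$.
\end{enumerate}
By (C1), the two models have the same functions from $\kappa$ to $V_\kappa$. Hence $U_j$ is a normal measure in $W$, and the sets in (C3) belong to $\Ult(W,U_j)$. In particular the measures increase in the Mitchell order. The sets $V_\nu$ and $\pow(V_\kappa)$ are always those of $W$.

We recall Magidor's forcing $\bM\in W$ for this sequence \cite{Mag78}. For $i<j$, let $f^i_j$ represent $U_i$ modulo $U_j$. Fix $A_j\in U_j$ consisting of inaccessible $\nu>\mu$ such that the $f^i_j(\nu)$, for $i<j$, are normal measures on $\nu$, and $f^h_i\res\nu$ represents $f^h_j(\nu)$ modulo $f^i_j(\nu)$ for $h<i<j$. A condition is a sequence $m=\seq{m(j)}{j<\mu}$ of subsets of $\kappa$ such that:
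\begin{itemize}
\item only finitely many $m(j)$ are singletons;
\item if $m(j)=\{\nu\}$, then $\nu\in A_j$ and $m(i)\cap(\nu+1)=\emptyset$ for all $i>j$;
\item if $m(i)$ is not a singleton, then $m(i)\in f^i_j(\nu)$, where $m(j)=\{\nu\}$ is the first singleton after $i$, and $m(i)\in U_i$ if there is no such singleton.
\end{itemize}
We put $r\leq m$ if $r(j)\subseteq m(j)$ for all $j$. Fix an $\bM$-generic filter $G$ over $W$.

\begin{fact}[\cite{Mag78}]\label{fact:magidor}
For each $j<\mu$ there is a unique $\kappa_j$ such that $m(j)=\{\kappa_j\}$ for some $m\in G$. The sequence $\seq{\kappa_j}{j<\mu}$ is increasing, continuous and cofinal in $\kappa$. All cardinals are preserved, and in $W[G]$ the cardinal $\kappa$ is a strong limit of cofinality $\mu$.
\end{fact}

If $\seq{B_j}{j<\mu}\in W$ and $B_j\in U_j$ for all large $j$, then by density
\begin{equation}\label{eq:tail}
\kappa_j\in B_j\quad\text{for all large }j<\mu.
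\end{equation}

\subsection{Traces}

The \markdef{stem} of a condition is its initial segment ending with its last singleton, and is empty if there is no singleton. Let $L\subseteq V_\kappa$ be the set of stems. Suppose that $d\in L$, and that $B_i\in U_i$ for $\lh(d)\leq i<\mu$. We write $\langle d,B\rangle$ for the condition obtained from $d^\frown B$ by removing from each $B_i$ the ordinals up to the last singleton of $d$.

For sequences $d,B,e$, say that $e$ \markdef{refines} $(d,B)$ if $\lh(d)\leq\lh(e)\leq\lh(d^\frown B)$ and $e(i)\subseteq(d^\frown B)(i)$ for all $i<\lh(e)$. The stem of any extension of $\langle d,B\rangle$ refines $(d,B)$. Conversely, if $e\in L$ refines $(d,B)$, then every condition with stem $e$ is compatible with $\langle d,B\rangle$: intersect the measure one sets.

\begin{definition}
The \markdef{trace} of a sentence $\varphi$ of the forcing language is
\[
t(\varphi)=\{d\in L\mid\langle d,B\rangle\Vdash\varphi\text{ for some }B\}.
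\]
For $j<\mu$ and $S\subseteq V_\kappa$, let $\Phi_j(S)$ be the set of sequences $d\in V_\kappa$ of length less than $\mu$ such that either $\lh(d)>j$, or there is $B\in\prod_{\lh(d)\leq i\leq j}U_i$ such that no member of $S$ refines $(d,B)$.
\end{definition}

The function $\Phi_j$ is defined from $\seq{U_i}{i\leq j}$, and so it belongs to $W_j$. Let
\[
G_i=\{r\res(i+1)\mid r\in G,\ r(i)=\{\kappa_i\}\}\subseteq L\cap V_{\kappa_{i+1}}.
\]

\begin{lemma}\label{lem:trace}
Let $\seq{\varphi_\eta}{\eta<\theta}\in W$ be a sequence of sentences.
\begin{enumerate}
\item If $\theta<\kappa$, then $t(\bigwedge_\eta\varphi_\eta)=\bigcap_\eta t(\varphi_\eta)$.
\item For any $\theta$, $t(\neg\bigvee_\eta\varphi_\eta)=L\cap\bigcap_{j<\mu}\Phi_j\bigl(\bigcup_\eta t(\varphi_\eta)\bigr)$.
\item If $\varphi$ is true in $W[G]$, then $t(\varphi)\cap G_i\neq\emptyset$ for all large $i$. If it is false, then $t(\varphi)\cap G_i=\emptyset$ for all large $i$.
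\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the $\kappa$-completeness of the measures.

For (2), let $S=\bigcup_\eta t(\varphi_\eta)$ and $d\in L$. By the remarks on refinement, $\langle d,B\rangle$ forces $\neg\bigvee_\eta\varphi_\eta$ if and only if no member of $S$ refines $(d,B)$. If there is such a $B$, its initial segments show that $d\in\Phi_j(S)$ for all $j$. Conversely, let $B^j$ witness $d\in\Phi_j(S)$ for each $j\geq\lh(d)$, and put $B_i=\bigcap_{j\geq i}B^j_i\in U_i$. A stem refining $(d,B)$ has length less than $\mu$, so it refines some $(d,B^j)$, and is not in $S$.

For (3), take $m\in G$ deciding $\varphi$, and let $i$ be at least the length of its stem. Suppose $m\Vdash\varphi$. Choose $r\leq m$ in $G$ with $r(i)=\{\kappa_i\}$. Then $r\res(i+1)$ is in $G_i$, and it is the stem of an extension of $m$, so it is in $t(\varphi)$.

Suppose $m\Vdash\neg\varphi$, and let $d\in G_i$. There is $r\leq m$ in $G$ with $r(h)\subseteq d(h)$ for all $h\leq i$. For any $B$, the conditions $\langle d,B\rangle$ and $m$ then have a common extension with stem $r\res(i+1)$. Thus $d\notin t(\varphi)$.
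\end{proof}

We say that $G$ \markdef{verifies} a trace $t$ if $t\cap G_i\neq\emptyset$ for all large $i$. Note that $\emptyset$ is a trace, which $G$ does not verify.

\subsection{Reading functions off the Magidor sequence}

Fix $X\subseteq\pre{\kappa}{2}$ which belongs to $W_0$ and has size $\kappa^+$ there. All pointclasses below are computed on $X$ in $W[G]$.

\begin{definition}
For $\beta\geq1$, let $\Lambda_\beta$ be the class of pointwise limits of $\mu$-sequences of $\Del\beta$ sets. That is, $A\in\Lambda_\beta$ if there are $A_j\in\Del\beta$ such that each $x\in X$ satisfies $x\in A\Leftrightarrow x\in A_j$ for all large $j<\mu$. A map $w\colon X\to\pow(V_\kappa)$ is \markdef{$\beta$-tame} if $\{x\mid w(x)\cap V_\nu\in Z\}\in\Del\beta$ for every $\nu<\kappa$ and every set $Z$.
\end{definition}

\begin{lemma}\label{lem:boolean}
Let $\theta<\kappa$ and $A_\eta\in\Lambda_\beta$ for $\eta<\theta$. Then $\{x\mid\{\eta\mid x\in A_\eta\}\in Z\}$ is in $\Del{\beta+1}$ for every $Z\subseteq\pow(\theta)$. In particular $\Lambda_\beta\subseteq\Del{\beta+1}$.
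\end{lemma}

\begin{proof}
A limit of sets $A_j$ equals $\bigcup_i\bigcap_{j\geq i}A_j$. Hence each $A_\eta$, and likewise its complement, is a union of $\mu$ many $\Pii\beta$ sets. By distributivity, each atom of the partition generated by the $A_\eta$ is a union of $\mu^{|\theta|}<\kappa$ many $\Pii\beta$ sets. There are fewer than $\kappa$ atoms. Both the given set and its complement are unions of atoms.
\end{proof}

\begin{lemma}\label{lem:read}
Let $F\in\bigcup_jW_j$ be a partial function from $\pow(V_\kappa)$ to $\pow(V_\kappa)$, of size at most $\kappa^+$ in some $W_j$. Let $w\colon X\to\dom(F)$ be $\beta$-tame.
\begin{enumerate}
\item For each $a\in V_\kappa$, the set $\{x\mid a\in F(w(x))\}$ is in $\Lambda_\beta$.
\item If every $F(w(x))$ is a trace, then $\{x\mid G\text{ verifies }F(w(x))\}$ is in $\Lambda_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (C3), $F\in\Ult(W,U_j)$ for all large $j$. In $W$, choose functions $\nu\mapsto F^j_\nu$ representing it. Each $y\subseteq V_\kappa$ is represented by $\nu\mapsto y\cap V_\nu$. By \L o\'s's theorem and \eqref{eq:tail}, every $y\in\dom(F)$ satisfies
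\[
F^j_{\kappa_j}(y\cap V_{\kappa_j})=F(y)\cap V_{\kappa_j}\quad\text{for all large }j.
\]
Let $u_j(x)=F^j_{\kappa_j}(w(x)\cap V_{\kappa_j})$, or $\emptyset$ if this is undefined. By tameness, every set depending only on $u_j(x)$ is in $\Del\beta$. The set in (1) is the limit of the sets $\{x\mid a\in u_j(x)\}$. By Lemma~\ref{lem:trace}(3), the set in (2) is the limit of the sets $\{x\mid u_{i+1}(x)\cap G_i\neq\emptyset\}$.
\end{proof}

\subsection{Closed sets}

When $\mu$ is uncountable, the argument of Section~\ref{sec:sch} shows that $X$ is a union of $\mu$ closed subsets of the new Cantor space.

\begin{proposition}\label{prop:fsigma}
Suppose that $\mu>\omega$. In $W$, let $\nu\mapsto X^j_\nu$ represent $X$ modulo $U_j$, for each $j<\mu$. Then in $W[G]$
\[
X=\{y\in\pre{\kappa}{2}\mid y\res\kappa_j\in X^j_{\kappa_j}\text{ for all large }j\}.
\]
\end{proposition}

\begin{proof}
Well-ordering $X$ in type $\kappa^+$, we find $g\colon X\times\kappa\to X$ in $W_0$ such that for any $x,x'\in X$ there is $\eta$ with $x'=g(x,\eta)$ or $x=g(x',\eta)$. Let $\nu\mapsto g^j_\nu$ represent $g$ modulo $U_j$, and write $g_j=g^j_{\kappa_j}$. By \L o\'s's theorem and \eqref{eq:tail}, for all large $j$ the map $g_j\colon X^j_{\kappa_j}\times\kappa_j\to X^j_{\kappa_j}$ has the same property. Moreover, for each $x\in X$ and all large $j$,
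\begin{equation}\label{eq:reflect}
x\res\kappa_j\in X^j_{\kappa_j}\quad\text{and}\quad g_j(x\res\kappa_j,\eta)=g(x,\eta)\res\kappa_j\text{ for all }\eta<\kappa_j.
\end{equation}
This gives one inclusion.

Let $y$ belong to the right-hand side, and let $x\in X$. For all large $j$ there is $\eta_j<\kappa_j$ such that
\[
\text{(a) }\ y\res\kappa_j=g_j(x\res\kappa_j,\eta_j)\qquad\text{or}\qquad\text{(b) }\ x\res\kappa_j=g_j(y\res\kappa_j,\eta_j).
\]
By Fodor's lemma there are an unbounded $A\subseteq\mu$ and $\nu<\kappa$ such that the same alternative holds for all $j\in A$, with $\eta_j<\nu$. In case (b), the point $x$ is determined by $y$ and $\seq{\eta_j}{j\in A}$. This accounts for at most $\kappa$ points, so we can choose $x$ for which (a) holds.

By \eqref{eq:reflect}, $y\res\kappa_j=g(x,\eta_j)\res\kappa_j$ for all large $j\in A$. Since $\kappa$ is regular in $W$, the distinct members of $\{g(x,\eta)\mid\eta<\nu\}$ already differ below some fixed $\kappa_i$. So $g(x,\eta_j)$ is the same for all large $j\in A$, and it equals $y$. Hence $y\in X$.
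\end{proof}

\section{Forcing chains of pointers}\label{sec:pointers}

We now construct the models $W_j$. Until Section~\ref{subsec:main} we assume that
\begin{center}
\emph{in $V$, $\kappa$ is indestructibly supercompact, $2^\kappa=\kappa^+$,\\ $\mu<\kappa$ is infinite and regular, and $3\leq\alpha\leq\kappa^+$ is not exceptional.}
\end{center}
Let $X=(\pre{\kappa}{2})^V$ and $\lambda=(2^{\kappa^+})^+$, so that $\lambda$ is regular and $\lambda^{\kappa^+}=\lambda$.

Let $R$ be the set of ordinals below $\kappa^+$ which are successors or have cofinality $\kappa$ in $V$. Let $\tau\colon\kappa^+\to R$ be its increasing enumeration. Thus $\tau(0)=1$ and $\tau(\xi+1)=\tau(\xi)+1$. Let $\rho$ be the order type of $R\cap\alpha$. Then $\rho\geq2$. Since $\alpha$ is a limit ordinal or the successor of a member of $R$,
\begin{equation}\label{eq:alpha}
\alpha=\sup\{\tau(\xi)+1\mid1\leq\xi<\rho\}.
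\end{equation}

\subsection{The forcing}

A \markdef{pointer} is an element of $\Omega=\pre{\mu}{(\kappa^+)}$, an \markdef{address} is an element of $I=\pre{<\rho}{\Omega}$, and a \markdef{register} is an element of $\lambda\times X$. Note that $|I|=\kappa^+$. The generic object will store a pointer at every address of every register. Starting from the empty address, we move on by appending the pointer found at the current address. The output is the first nonzero $0$-th entry that we meet after the initial step.

\begin{definition}
An \markdef{assignment} is a partial function $q\colon(\lambda\times X)\times I\times\mu\to\kappa^+$ of size at most $\kappa$. Let $a$ be a register and $s$ an address.
\begin{itemize}
\item $q$ \markdef{mentions} $s$ in $a$ if some $q(a,s,j)$ is defined. It \markdef{uses} $a$ if it mentions some address in $a$.
\item $q$ \markdef{reaches} $s$ in $a$ if $q(a,s\res\eta,j)=s(\eta)(j)$ for all $\eta<\lh(s)$ and $j<\mu$.
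\item $s$ is \markdef{running} if $s(\eta)(0)=0$ whenever $1\leq\eta<\lh(s)$.
\item $q$ \markdef{outputs} $v\neq0$ in $a$ if it reaches a running $s\neq\emptyset$ with $q(a,s,0)=v$.
\item $a$ is \markdef{open at $s$} for $q$ if $s$ is running, $q$ reaches $s$ in $a$, and $q$ mentions no address $s'\supseteq s$ in $a$. It is \markdef{open} if it is open at some $s$.
\end{itemize}
\end{definition}

The addresses reached in $a$ form a chain. So an output is unique, and it persists when $q$ is extended. An unused register is open at $\emptyset$.

An open register can be made to output any $v$ with $0<v<\kappa^+$ by adding entries in that register only. If it is open at $s\neq\emptyset$, put $q(a,s,0)=v$. If $s=\emptyset$, first store any pointer at $\emptyset$, which is possible as $\rho\geq2$.

Write $q\res\beta$ for the restriction of $q$ to the registers in $\beta\times X$.

\begin{definition}
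By recursion we define orders $\bP_\gamma$ for $\gamma\leq\lambda$, together with $\bP_\beta$-names $\dot f_\beta$ for functions from $X$ to $\kappa^+\setminus\{0\}$, for $0<\beta<\lambda$. A condition in $\bP_\gamma$ is an assignment $p=p\res\gamma$ with the following property: whenever $p$ uses a register $(\beta,x)$ with $\beta>0$, it outputs some $v$ there, and $p\res\beta$ is a condition in $\bP_\beta$ forcing $\dot f_\beta(x)=v$. The order is reverse inclusion, and $\bP=\bP_\lambda$.
\end{definition}

The registers $(0,x)$ are unconstrained. By induction on $\gamma$, the union of a chain of at most $\kappa$ conditions is a condition, and so is the union of two conditions that agree on their common domain. It follows that $\bP$ is ${\leq}\kappa$-closed, and that each $\bP_\beta$ is a complete suborder of $\bP$. Since $(\kappa^+)^\kappa=\kappa^+$, the $\Delta$-system lemma shows that $\bP$ is $\kappa^{++}$-c.c.

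As $|\bP|=\lambda=\lambda^{\kappa^+}$ and $\lambda$ is regular, the usual bookkeeping lets us choose the $\dot f_\beta$ so that they list all functions from $X$ to $\kappa^+\setminus\{0\}$ in the extension by $\bP$.

\begin{lemma}\label{lem:complete}
Let $p\in\bP$, and let $q\supseteq p$ be an assignment. Suppose that every register $(\beta,x)$ with $\beta>0$ that is not used by $p$ is open for $q$. Then $q$ is contained in a condition of $\bP$.
\end{lemma}

\begin{proof}
There are at most $\kappa$ ordinals $\beta$ such that $q$ uses a register in $\{\beta\}\times X$. Going through them in increasing order, we build a chain of conditions $r_\beta\in\bP_{\beta+1}$ with $r_\beta\supseteq q\res(\beta+1)$. If $\beta=0$, take $q\res1$.

Otherwise, the union of the earlier conditions lies in $\bP_\beta$ and contains $q\res\beta$. Extend it in $\bP_\beta$ to decide $\dot f_\beta(x)$ for each of the at most $\kappa$ many $x$ such that $q$ uses $(\beta,x)$. Then add the entries of $q$ in these registers. Those used by $p$ already have the correct output. The others are open, and we make them output the decided values. This gives $r_\beta$. The union of the chain is the required condition.
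\end{proof}

\subsection{Positions}

For $j<\mu$, let $q^{\leq j}$ be the restriction of $q$ to the triples $(a,s,i)$ with $i\leq j$. Let $\bQ_j$ be the set of assignments $q=q^{\leq j}$, ordered by reverse inclusion. It is ${\leq}\kappa$-directed closed and has size $\lambda$. For $i<j$, the order $\bQ_i$ is a complete suborder of $\bQ_j$.

\begin{definition}
Let $p\in\bP$ and $\xi<\rho$. A \markdef{position of depth $\xi$ over $p$} is an assignment $q\supseteq p$ such that every register not used by $p$ is open for $q$ at an address of length at most $\xi$.
\end{definition}

Thus $p$ is a position of depth $0$, and Lemma~\ref{lem:complete} applies to every position. The next lemma is the combinatorial core of the proof. It says that we can meet a dense set in each $\bQ_j$ while advancing only one step along each chain.

\begin{lemma}\label{lem:round}
Fix $p\in\bP$.
\begin{enumerate}
\item Let $q$ be a position of depth $\xi$, where $\xi+1<\rho$, and let $D_j\subseteq\bQ_j$ be dense open for each $j<\mu$. There is a position $r\supseteq q$ of depth $\xi+1$ with $r^{\leq j}\in D_j$ for all $j$.
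\item Let $\xi<\rho$ be a limit ordinal, and let $\seq{q_\eta}{\eta<\xi}$ be an increasing chain, where $q_\eta$ is a position of depth $\eta$. Then its union is a position of depth $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout, $a$ ranges over the registers not used by $p$.

(1) Let $a$ be open for $q$ at $s_a$. We extend $q$ in stages, and call the current assignment $r$. To begin, set $r(a,s_a,0)=0$ for each of the at most $\kappa$ registers with $s_a\neq\emptyset$. Then, for each $j<\mu$ in turn, do the following, taking unions at limits.
\begin{enumerate}[label={\upshape(\roman*)}]
\item Add entries with last coordinate at most $j$, so that $r^{\leq j}\in D_j$.
\item For each $a$ now used by $r$, choose a value $r(a,s_a,j+1)$ different from $s(\lh(s_a))(j+1)$ for every $s\supsetneq s_a$ that $r$ mentions in $a$.
\end{enumerate}
Step (ii) is possible. The entry $(a,s_a,j+1)$ is still undefined, because it was undefined in $q$ and all entries added so far have last coordinate at most $j$. Also, only $\kappa$ of the $\kappa^+$ values are forbidden.

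At the end, for each $a$ used by $r$, give the value $0$ to the entries $(a,s_a,j)$ that remain undefined. Then $r$ stores a pointer $\omega_a$ at $s_a$, and it reaches the running address $s_a{}^\frown\langle\omega_a\rangle$. Any $s\supsetneq s_a$ mentioned in $a$ was introduced in step (i) for some $j$, and then step (ii) ensured $s(\lh(s_a))\neq\omega_a$. So $a$ is open at $s_a{}^\frown\langle\omega_a\rangle$. The unused registers are open at $\emptyset$. Finally, $r^{\leq j}\in D_j$ because $D_j$ is open.

(2) Let $a$ be open for $q_\eta$ at $s_\eta$. This is the longest address that $q_\eta$ reaches in $a$, so the $s_\eta$ increase. Their union $s$ is running, has length at most $\xi$, and is reached by $\bigcup_\eta q_\eta$. An address extending $s$ extends every $s_\eta$, so no $q_\eta$ mentions it in $a$.
\end{proof}

\subsection{The chain of models}\label{subsec:models}

Let $\bC=\Add(\kappa,\lambda)$, let $K\times H$ be $\bC\times\bP$-generic over $V$, and put $W=V[K\times H]$. The product is ${<}\kappa$-closed, and it is $\kappa^{++}$-c.c.\ by the $\Delta$-system lemma. By Fact~\ref{fact:easton}, $W$ and $V[K]$ have the same $\kappa$-sequences of ordinals. Hence all cardinals are preserved.

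Let $T=\bigcup H$. Given $p\in\bP$ and a dense open $D\subseteq\bQ_j$, Lemma~\ref{lem:round}(1) with $\xi=0$, followed by Lemma~\ref{lem:complete}, gives $p'\leq p$ with $(p')^{\leq j}\in D$. Therefore $K$ and $T^{\leq j}$ determine a $\bC\times\bQ_j$-generic filter over $V$. We put
\[
W_j=V[K][T^{\leq j}].
\]
In particular $T$ is total, and it outputs $f_\beta(x)$ in every register $(\beta,x)$ with $\beta>0$. Each register $a$ has a \markdef{path} $b_a\in\pre{\rho}{\Omega}$, defined by $b_a(\xi)(j)=T(a,b_a\res\xi,j)$.

The forcing $\bC\times\bQ_j$ is ${<}\kappa$-directed closed, $\kappa^{++}$-c.c., and of size $\lambda$. So it forces that $\kappa$ is supercompact and that $2^\kappa=2^{\kappa^+}=\lambda$. It follows that $H(\kappa^{++})$ has size $2^\kappa$ in the extension.

Using Fact~\ref{fact:solovay}, choose \emph{in $V$}, by recursion on $j<\mu$, a $\bC\times\bQ_j$-name $\dot U_j$ for a normal measure on $\kappa$ whose ultrapower contains $H(\kappa^{++})$ and $\seq{\dot U_i}{i<j}$. Let $U_j$ be its value. Then (C1)--(C3) hold. Moreover, $V$ contains a sequence $\seq{\dot\Phi_j}{j<\mu}$ such that $\dot\Phi_j$ is a $\bC\times\bQ_j$-name for $\Phi_j$.

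\section{A model for \texorpdfstring{$\ord_{\kappa^+}(X)=\alpha$}{ord(X) = alpha}}\label{sec:model}

Let $G$ be generic over $W$ for the Magidor forcing of $\seq{U_j}{j<\mu}$. We compute the order of $X$, and of its ground model subspaces, in $W[G]$.

\subsection{The upper bound}

In $V$, fix an injection $z\colon\kappa^+\to\pow(\kappa)$, and injections $\pi_\xi\colon\xi\to\kappa$ for $\xi<\rho$. For $x\in X$ and $s\in\pre{\xi}{\Omega}$, let
\[
\code_\xi(x,s)=\{(0,\nu,0,0)\mid x(\nu)=1\}\cup\{(1,\nu,\pi_\xi(\eta),j)\mid\eta<\xi,\ j<\mu,\ \nu\in z(s(\eta)(j))\}.
\]
This is an injection of $X\times\pre{\xi}{\Omega}$ into $\pow(V_\kappa)$, and its range has size $\kappa^+$.

\begin{lemma}\label{lem:tame}
For $\beta<\lambda$ and $\xi<\rho$, the map $w_{\beta,\xi}(x)=\code_\xi(x,b_{(\beta,x)}\res\xi)$ is $\tau(\xi)$-tame.
\end{lemma}

\begin{proof}
We use induction on $\xi$. For $\xi=0$, a set depending on a bounded part of $x$ is clopen.

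Let $\xi>0$. For $\eta<\xi$ and $j<\mu$, the function $\code_\eta(x,s)\mapsto z(T((\beta,x),s,j))$ belongs to $W_j$. By the inductive hypothesis and Lemma~\ref{lem:read}(1), the sets
\[
A_{\eta,j,\nu}=\{x\in X\mid\nu\in z(b_{(\beta,x)}(\eta)(j))\}
\]
are in $\Lambda_{\tau(\eta)}$.

Fix $\theta<\kappa$. The set $w_{\beta,\xi}(x)\cap V_\theta$ is determined by $x\res\theta$ and by the membership of $x$ in the sets $A_{\eta,j,\nu}$ with $\pi_\xi(\eta),\nu<\theta$. The ordinals $\eta$ occurring here form a set of size less than $\kappa$ in $V$. Since $\tau(\xi)\in R$, some $\gamma$ with $1\leq\gamma<\tau(\xi)$ is at least as large as all the corresponding $\tau(\eta)$. By Lemma~\ref{lem:boolean}, every set depending only on $w_{\beta,\xi}(x)\cap V_\theta$ is in $\Del{\gamma+1}\subseteq\Del{\tau(\xi)}$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $\alpha<\kappa^+$, then in $W[G]$ every subset of $X$ is in $\Sig\alpha(X)$.
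\end{proposition}

\begin{proof}
Let $\dot J\in W$ be an $\bM$-name for $J\subseteq X$, and put $u(x)=t(\check x\in\dot J)$. Then $u\in W$, and $x\in J$ if and only if $G$ verifies $u(x)$.

As $W=V[H][K]$, there is a map $x\mapsto\sigma_x$ in $V[H]$ such that $\sigma_x$ is a nice $\bC$-name for $u(x)$. Each $\sigma_x$ is a set of at most $\kappa$ elements of $V$, so it lies in $V$. By the $\kappa^{++}$-c.c.\ of $\bP$, all of them occur in a list $\seq{\sigma'_v}{0<v<\kappa^+}\in V$ of $\bC$-names for subsets of $V_\kappa$. Let $h(v)$ be the value of $\sigma'_v$ under $K$, so that $h\in V[K]$. By the bookkeeping, $u=h\circ f_\beta$ for some $\beta>0$.

For $1\leq\xi<\rho$, define $F_\xi\in W_0$ on the range of $\code_\xi$ by
\[
F_\xi(\code_\xi(x,s))=\begin{cases}h(v)&\text{if $s$ is running and }v=T((\beta,x),s,0)\neq0,\\ \emptyset&\text{otherwise.}\end{cases}
\]
Recall that $T$ outputs $f_\beta(x)$ in $(\beta,x)$. So $F_\xi(w_{\beta,\xi}(x))$ equals $u(x)$ for the $\xi$ at which the output occurs, and is empty for all other $\xi$. Hence $J$ is the union of the sets
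\[
J_\xi=\{x\mid G\text{ verifies }F_\xi(w_{\beta,\xi}(x))\}\qquad(1\leq\xi<\rho).
\]
By Lemmas~\ref{lem:tame}, \ref{lem:read}(2) and~\ref{lem:boolean}, $J_\xi\in\Lambda_{\tau(\xi)}\subseteq\Del{\tau(\xi)+1}\subseteq\Sig\alpha$. Since $|\rho|\leq\kappa$, we get $J\in\Sig\alpha(X)$.
\end{proof}

\subsection{The lower bound}

For $1\leq\xi<\rho$, let
\[
E_\xi=\{x\in X\mid b_{(0,x)}(\xi)(0)=1\}\in W.
\]
Membership of $x$ in $E_\xi$ is given by a function in $W_0$ applied to $w_{0,\xi}(x)$. By Lemmas~\ref{lem:tame} and~\ref{lem:read}(1), $E_\xi$ is $\kappa^+$-Borel in $W[G]$.

\begin{proposition}\label{prop:lower}
Let $Y\in V$ be a subset of $X$ of size $\kappa^+$, and let $1\leq\xi<\rho$. Then $E_\xi\cap Y\notin\Sig{\tau(\xi)}(Y)$ in $W[G]$.
\end{proposition}

\begin{proof}
We first fix in $V$ well-founded trees $S_\beta$ of size $\kappa$, for $1\leq\beta<\kappa^+$, to serve as templates for codes. Leaves have level $0$, and the root of any copy of $S_\beta$ has level $\beta$.
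\begin{itemize}
\item The root of $S_1$ has one leaf attached for each $s\in(\pre{<\kappa}{2})^V$.
\item If $1<\beta\in R$, the root of $S_\beta$ has $\kappa$ copies of $S_\gamma$ attached for each $1\leq\gamma<\beta$.
\item If $\beta\notin R$, the root of $S_\beta$ has one copy of $S_\gamma$ attached for each $\gamma$ in a cofinal subset of $\beta\setminus\{0\}$ of size less than $\kappa$.
\end{itemize}
A set $O$ of leaves assigns a subset of $Y$ to every node. A leaf belonging to $s$ gets $[s]\cap Y$ if it is in $O$, and $\emptyset$ otherwise. A node with level in $R$ gets the complement of the union of the sets at its children. Any other node gets the intersection of the sets at its children.

By induction on $\beta$, every $\Pii\beta(Y)$ set of $W[G]$ is assigned to the root of $S_\beta$ by some $O\in W[G]$. For $\beta=1$ this holds because $Y\subseteq V$. For $\beta\notin R$, write the set as an intersection of $\kappa$ sets of lower levels, and group these along the cofinal subset.

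Suppose that the proposition fails. Then there are an $\bM$-name $\dot O$ and $m=\langle d,B\rangle\in G$ forcing that $E_\xi\cap Y$ is the union of the sets at the children of the root of $S_{\tau(\xi)}$. For a node $n$ and $x\in Y$, let $t_n(x)$ be the trace of the statement that $x$ belongs to the set at $n$.

For a leaf $n$ belonging to $s$, the set $t_n(x)$ is $t(n\in\dot O)$ if $s\subseteq x$, and is empty otherwise. For the other nodes, Lemma~\ref{lem:trace} gives
\begin{equation}\label{eq:recursion}
t_n(x)=\begin{cases}L\cap\bigcap_{j<\mu}\Phi_j\bigl(\bigcup_{n'}t_{n'}(x)\bigr)&\text{if the level of $n$ is in $R$,}\\[2pt] \bigcap_{n'}t_{n'}(x)&\text{otherwise,}\end{cases}
\end{equation}
where $n'$ ranges over the children of $n$. Let $N$ be the set of stems refining $(d,B)$. We have, for all $x\in Y$,
\begin{equation}\label{eq:decide}
x\in E_\xi\iff N\cap t_n(x)\neq\emptyset\text{ for some child $n$ of the root.}
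\end{equation}
Indeed, the right-hand side says that some extension of $m$ forces $x$ into the set at some child of the root. Since $E_\xi\in W$, this happens exactly when $x\in E_\xi$.

The data $L$, $N$ and $\seq{t(n\in\dot O)}{n\text{ a leaf}}$ are coded by a subset of $\kappa$, and so they lie in $V[K]$. Fix $\bC$-names for them. From now on, regard the $t_n(x)$ as \emph{defined} from these names and the $\dot\Phi_j$ by the recursion above. Let $(c,p)\in\bC\times\bP$ force \eqref{eq:decide}. Since $|Y|>\kappa$, we can choose $x\in Y$ such that $p$ does not use $(0,x)$. We now work in $V$.

\begin{claim}
There are an increasing chain $\seq{q_\eta}{\eta\leq\xi}$ and $\bC$-names $\sigma_n$, for the nodes $n$ of level less than $\tau(\xi)$, with the following properties. Each $q_\eta$ is a position of depth $\eta$ over $p$. If $n$ has level less than $\tau(\eta)$ and $q_\eta\subseteq p'\in\bP$, then $(c,p')\Vdash t_n(x)=\sigma_n$.
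\end{claim}

\begin{proof}[Proof of the Claim]
Let $q_0=p$. The nodes of level less than $\tau(0)=1$ are the leaves, and for these we already have $\bC$-names.

Suppose that $q_\eta$ is given and $\eta<\xi$. The new nodes to be treated are those of level exactly $\tau(\eta)$. For such a node $n$, let $\sigma^*_n$ be a $\bC$-name for the union of the $\sigma_{n'}$ over its children $n'$. Let $D_j$ be the set of $r\in\bQ_j$ such that, for every such $n$, there is a $\bC$-name $\sigma_{n,j}$ with
\[
(1,r)\Vdash_{\bC\times\bQ_j}\dot\Phi_j(\sigma^*_n)=\sigma_{n,j}.
\]
There are at most $\kappa$ nodes, so $D_j$ is dense open by Fact~\ref{fact:easton}. Lemma~\ref{lem:round}(1) gives a position $q_{\eta+1}\supseteq q_\eta$ of depth $\eta+1$ with $q_{\eta+1}^{\leq j}\in D_j$ for all $j$. Take the corresponding names $\sigma_{n,j}$, and let $\sigma_n$ name $L\cap\bigcap_j\sigma_{n,j}$. This works by the first case of \eqref{eq:recursion}.

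At a limit $\eta$, let $q_\eta$ be the union of the earlier positions, using Lemma~\ref{lem:round}(2). A node of level less than $\tau(\eta)$ which has not yet been treated has level $\sup_{\zeta<\eta}\tau(\zeta)$, and this ordinal is then not in $R$. All its children have been treated. By the second case of \eqref{eq:recursion}, a name for the intersection of their names will do.
\end{proof}

All children of the root have level less than $\tau(\xi)$. Choose $c'\leq c$ deciding whether $N\cap\sigma_n\neq\emptyset$ for some child $n$ of the root. Let $\varepsilon=0$ if the decision is positive, and $\varepsilon=1$ otherwise.

The register $(0,x)$ is open for $q_\xi$ at some $s$ with $\lh(s)\leq\xi$. No address extending $s$ is mentioned there. So we can add entries in this register to reach some $s'\supseteq s$ of length $\xi$, and give $((0,x),s',0)$ the value $\varepsilon$. The other registers not used by $p$ remain open. By Lemma~\ref{lem:complete}, the resulting assignment is contained in some $p'\in\bP$.

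Now $(c',p')$ extends $(c,p)$ and forces $b_{(0,x)}(\xi)(0)=\varepsilon$. By the Claim and the choice of $\varepsilon$, it forces that \eqref{eq:decide} fails at $x$. This is a contradiction.
\end{proof}

\subsection{The main results}\label{subsec:main}

We now drop the standing assumptions of Section~\ref{sec:pointers}.

\begin{theorem}\label{th:main}
Let $\kappa$ be supercompact, let $\mu<\kappa$ be an infinite regular cardinal, and let $1<\alpha\leq\kappa^+$ be non-exceptional. There is a forcing extension preserving $\kappa$ and $\kappa^+$ in which:
\begin{enumerate}
\item $\kappa$ is a strong limit of cofinality $\mu$, and $2^\kappa>\kappa^+$;
\item every $Y\subseteq\pre{\kappa}{2}$ of the ground model with $|Y|>\kappa$ has size $\kappa^+$ and satisfies $\ord_{\kappa^+}(Y)=\alpha$;
\item if $\alpha<\kappa^+$, then every subset of such a $Y$ is in $\Sig\alpha(Y)$.
\end{enumerate}
If $\kappa$ is indestructible and $2^\kappa=\kappa^+$, then all cardinals can be preserved.
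\end{theorem}

\begin{proof}
Force, if necessary, with a ${\leq}\mu$-closed Laver preparation followed by $\Add(\kappa^+,1)$. This makes $\kappa$ indestructible and $2^\kappa=\kappa^+$. It preserves the regularity of $\mu$, $\kappa$ and $\kappa^+$, and hence the hypotheses on $\alpha$ and $Y$. So we may assume that $V$ has these two properties.

Let $\alpha\geq3$, and take the model $W[G]$ above. Cardinals are preserved, and (1) holds by Fact~\ref{fact:magidor} and $2^\kappa\geq\lambda$. Proposition~\ref{prop:upper} gives (3), so $\ord_{\kappa^+}(Y)\leq\alpha$; for $\alpha=\kappa^+$ this bound is automatic. By Proposition~\ref{prop:lower}, the $\kappa^+$-Borel set $E_\xi\cap Y$ shows that $\ord_{\kappa^+}(Y)>\tau(\xi)$ whenever $1\leq\xi<\rho$. Now (2) follows from \eqref{eq:alpha}.

For $\alpha=2$, omit $\bP$. Let $W=W_j=V[K]$ for all $j$, and choose the $U_j$ in $W$ by Fact~\ref{fact:solovay} as before, so that (C1)--(C3) hold. For any $\bM$-name $\dot J$ for a subset of $X=(\pre{\kappa}{2})^V$, the function $x\mapsto t(\check x\in\dot J)$ is now in $W_0$. The identity map on $X$ is $1$-tame. By Lemmas~\ref{lem:read}(2) and~\ref{lem:boolean}, every subset of $X$ in $W[G]$ is in $\Del2(X)$. Since $|Y|>\kappa$, the order of $Y$ is not $1$.
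\end{proof}

The theorem also applies to ground model subspaces of $\pre{\kappa}{\kappa}$. They embed into $\pre{\kappa}{2}$ in $V$, and their topologies in the extension are generated by the old open sets.

Recall from \cite{ACMP} that a set is \markdef{$\kappa$-thin} if it contains no closed copy of $\pre{\kappa}{2}$.

\begin{corollary}\label{cor:closed}
Suppose in addition that $\mu>\omega$.
\begin{enumerate}
\item In the extension of Theorem~\ref{th:main} there is a closed $Z\subseteq\pre{\mu}{\kappa}$ such that $|Z|=\kappa^+<2^\kappa$ and $\ord_{\kappa^+}(Z)=\alpha$. In particular, $Z$ is $\kappa$-thin.
\item Suppose that in $V$ the cardinal $\kappa$ is indestructible, $2^\kappa=\kappa^+$, and $S\subseteq\pre{<\kappa}{2}$ is a tree whose body $Y=[S]$ is $\kappa$-thin and has size greater than $\kappa$. Then $S$ has no new branches in the extension. So $Y$ remains closed, and it has order $\alpha$.
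\end{enumerate}
\end{corollary}

\begin{proof}
(1) Work in $W[G]$. By Proposition~\ref{prop:fsigma}, $X$ is the union of the closed sets
\[
X_i=\{y\in\pre{\kappa}{2}\mid y\res\kappa_j\in X^j_{\kappa_j}\text{ for all }j\geq i\}\qquad(i<\mu).
\]
Let $Z$ consist of the sequences $0^i{}^\frown\langle1\rangle^\frown y$ with $i<\mu$ and $y\in X_i$. It is closed in $\pre{\kappa}{2}$, has size $\kappa^+$, and is the topological sum of the $X_i$. If $\alpha<\kappa^+$, every subset of $Z$ is a union of $\mu$ sets in $\Sig\alpha(Z)$. So $2\leq\ord_{\kappa^+}(Z)\leq\alpha$ in all cases.

Let $\beta=\ord_{\kappa^+}(Z)$, and let $A\subseteq X$ be $\kappa^+$-Borel. Each $A\cap X_i$ is in $\Sig\beta(X_i)$, and hence in $\Sig\beta(X)$, because $X_i$ is closed and $\beta\geq2$. So $A\in\Sig\beta(X)$, which shows $\beta\geq\alpha$.

Finally, fix an injection $k\colon\pre{<\kappa}{2}\to\kappa$. The map $y\mapsto\seq{k(y\res\kappa_j)}{j<\mu}$ embeds $\pre{\kappa}{2}$ as a closed subset of $\pre{\mu}{\kappa}$.

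(2) A ${<}\kappa$-closed forcing adds no points to a $\kappa$-thin closed set, by L\"ucke's theorem in the form of \cite[Corollary~6.10]{ACMP}. So $[S]^W=Y$. Consequently $\nu\mapsto S\cap\pre{\nu}{2}$ represents $Y$ modulo each $U_j$. By Proposition~\ref{prop:fsigma} applied to $Y$, every branch of $S$ in $W[G]$ is in $Y$.
\end{proof}

\begin{remark}
For the finer $\kappa$-Borel hierarchy, \cite[Corollary~5.2]{ACMP} gives $\alpha\leq\ord_\kappa(Z)\leq2\cdot\alpha$. Thus $2<\ord_\kappa(Z)<\kappa^+$ is consistent with $\omega<\cof(\kappa)<\kappa$, even for closed $\kappa$-thin $Z$ of size $\kappa^+$. This answers the question raised before \cite[Proposition~5.6]{ACMP}.
\end{remark}

The construction skips the exceptional ordinals because of Lemma~\ref{lem:trace}(1): an intersection of fewer than $\kappa$ sets is evaluated without consulting the measures. For example, $\rho=\omega$ gives order $\omega$, while $\rho=\omega+1$ gives order $\omega+2$. We do not know whether this reflects a real restriction.

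\begin{problem}
Can a space have order $\omega+1$ when $\kappa$ is a singular strong limit cardinal of uncountable cofinality?
\end{problem}

\end{document}
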